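\documentclass[letterpaper]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{preremark}[thm]{Remark}
\newenvironment{remark}{\begin{preremark}\rm}{\medskip \end{preremark}}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\LI}{\mathcal{L}}
\newcommand{\D}{\mathrm{I}}

\title{Regularity for nonlocal equations by direct approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the $C^{1,\alpha}$ estimate of Caffarelli and Silvestre for nonlocal elliptic equations that are close to a translation invariant one. It uses no compactness argument, Krylov--Safonov estimate, boundary regularity or comparison theorem.
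\end{abstract}

\section{Introduction}

In \cite{CS2}, Caffarelli and Silvestre extended the Cordes--Nirenberg estimate to fully nonlinear nonlocal equations. In this paper we prove their main theorem (Theorem 5.2 there, Theorem \ref{t:main} below) directly from the definitions. The theorem concerns abstract operators, the model being the Isaacs operator
\begin{equation} \label{e:isaacs}
\D(u,x) = \inf_i \sup_j \int_{\R^n} \big(u(x+y)+u(x-y)-2u(x)\big) \frac{(2-\sigma)\,a_{ij}(x,y)}{|y|^{n+\sigma}} \dd y .
\end{equation}
It says that an equation inherits interior $C^{1,\alpha}$ estimates from a translation invariant equation $\D^{(0)}h=0$ when the two are close at all scales. The constants stay bounded as $\sigma \to 2$.

The proof in \cite{CS2} iterates an approximation lemma, following Caffarelli's method \cite{C}, and most of the work goes into that lemma. It requires the nonlocal Krylov--Safonov estimate and the uniqueness theorem of \cite{CS1}, barriers and continuity up to the boundary, a compactness theorem for sequences of operators, and the stability of solutions along such sequences. To apply it one must also solve a Dirichlet problem. Kriventsov \cite{K} uses the same lemma to treat rough kernels.

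The simplest later approach that we know is the blow-up method of Serra \cite{Se}; see also \cite[Section 3.5]{FR}. It is written in \cite{Se} for translation invariant equations, with the remark that it allows dependence on $x$. It does away with the boundary, but it keeps the Krylov--Safonov estimate, the compactness of operators and the stability lemma, and it adds a Liouville theorem. For linear equations and solutions assumed to be smooth, Cordes--Nirenberg estimates with much more general kernels are proved in \cite{FR2}.

The \textbf{main point} of this paper is that none of these tools is needed. We prove an approximation lemma (Lemma \ref{l:approx}) in three steps. By doubling variables, a solution $w$ of the perturbed equation is H\"older continuous up to a small error. Its sup- and inf-convolutions are then close to $w$, and after a small correction they are an ordered subsolution and supersolution for $\D^{(0)}$. Finally, Perron's method places an exact solution between them. We use the two functions as obstacles in all of $\R^n$, so there are no boundary values to attain, and the solution is Lipschitz by translation invariance.

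The difficulty in the first two steps is that the operators are close only on functions with controlled second differences, and $w$ is merely continuous. We overcome it by regarding an operator as a monotone function of the second difference $y \mapsto w(x+y)+w(x-y)-2w(x)$. At a maximum point this function is controlled from above, and we simply truncate it from below. The proof never takes a limit of equations, so the uniformity in $\sigma$ can be read from two integrals, and the approximation comes with an algebraic rate.

The techniques that we combine are classical. Doubling variables with a concave modulus is the method of Ishii and Lions \cite{IL}, brought to nonlocal equations by Barles, Chasseigne and Imbert \cite{BCI}. Sup-convolutions of viscosity solutions go back to \cite{JLS}. They are used in \cite{CS1}, as is the evaluation of a nonlocal operator on the solution itself at a contact point. Perron's method for viscosity solutions is due to Ishii \cite{I} (see \cite{M} for nonlocal equations), and the translation argument is familiar from obstacle problems, for instance \cite{S}. For second order equations, Silvestre and Sirakov \cite[Lemma 4.2]{SS} proved an approximation lemma with an algebraic rate, and a different notion of approximate viscosity solution appears in \cite{CSo}. Our final iteration is that of \cite{C,CS2}.

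One point in the statement needs care. The distance between operators defined in \cite{CS2} takes into account dilations of the variable, whereas the proof there also multiplies the solution by large constants. For positively homogeneous operators, such as \eqref{e:isaacs}, this makes no difference, and we prove the theorem as printed. For general operators we prove it under the closeness condition that the original proof uses. This correction cannot be avoided: the appendix shows that the statement is false for non-homogeneous operators if the printed distance is taken literally.

Section \ref{s:prelim} contains the definitions. The H\"older estimate is in section \ref{s:holder}, the approximation lemma in section \ref{s:approx}, and the main theorem in section \ref{s:main}. In section \ref{s:appl} we return to \eqref{e:isaacs}.

\section{Preliminaries: operators, second differences and approximate solutions} \label{s:prelim}

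In this section we recall the setting of \cite{CS2} and rewrite it in terms of second differences. Throughout, $1<\sigma_0<\sigma<2$ and $0<\lambda\le\Lambda$. Functions are measurable, and $L^\infty$ norms are suprema. We write $\br{x}=(1+|x|^2)^{1/2}$ and
\[
\delta_x u(y) = u(x+y)+u(x-y)-2u(x), \quad \mathrm{d}\nu = \frac{(2-\sigma)\dd y}{|y|^{n+\sigma}}, \quad \omega(y)=\frac1{1+|y|^{n+\sigma_0}} .
\]

A \emph{test function} at $x$ is a function $\varphi\in L^1(\R^n,\omega)$ with a second order Taylor expansion at $x$. A \emph{nonlocal operator} assigns to it a number $\D(\varphi,x)$, which is continuous in $x$ on open sets where $\varphi$ is $C^2$. The class $\LI_0$ consists of the operators $L\varphi(x)=\int \delta_x\varphi\; a \dd\nu$ with $\lambda\le a(y)\le\Lambda$. An operator $\D$ is \emph{elliptic with respect to} $\LI\subset\LI_0$ if, for all test functions $\varphi$ and $v$ at $x$,
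\begin{equation} \label{e:ell}
\inf_{L\in\LI} Lv(x) \le \D(\varphi+v,x)-\D(\varphi,x) \le \sup_{L\in\LI} Lv(x) .
\end{equation}

We say that $u$ is \emph{touched from above} at $x$ if, in some neighborhood of $x$, there is a $C^2$ function $\varphi\ge u$ with $\varphi(x)=u(x)$. The inequality $\D(u,x)\ge f(x)$ in $B_1$ is understood in the viscosity sense. That is, $u$ is upper semicontinuous in $\overline B_1$, and whenever $\varphi$ touches $u$ strictly from above at $x\in B_1$ in a neighborhood $V\subset B_1$, the function $v$ equal to $\varphi$ in $V$ and to $u$ elsewhere satisfies $\D(v,x)\ge f(x)$. The opposite inequality is defined symmetrically.

\begin{defn} \label{d:class}
A class $\LI\subset\LI_0$ has scale $\sigma$ if it is preserved when $a(y)$ is replaced by $a(ry)$, $0<r<1$. It has interior $C^{1,\bar\alpha}$ estimates, where $0<\bar\alpha\le1$, if there is a constant $\bar C$ such that
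\begin{equation} \label{e:hyp}
\norm{h}_{C^{1,\bar\alpha}(B_{1/2})} \le \bar C \big( \norm{h}_{L^\infty(B_1)} + \norm{h}_{L^1(\R^n,\omega)} \big)
\end{equation}
whenever $\mathrm{J}h=0$ in $B_1$, for any translation invariant operator $\mathrm{J}$ that is elliptic with respect to $\LI$ and has $\mathrm{J}0=0$.
\end{defn}

\begin{defn} \label{d:norm}
The norm $\norm{\D}$ in a domain $\Omega$ is the supremum of $|\D(\varphi,x)|/(1+M)$ over $x\in\Omega$, $M \geq 0$ and the test functions $\varphi$ at $x$ such that
\[
\norm{\varphi}_{L^1(\R^n,\omega)}\le M, \qquad |\varphi(x+y)-\varphi(x)-y\cdot\nabla\varphi(x)|\le M|y|^2 \quad \text{for } |y|<1 .
\]
If $\D$ is an operator in $B_1$, we set $\D_{\mu,r}(\varphi,x)=\mu r^\sigma\, \D(\mu^{-1}\varphi(\cdot/r),rx)$ and take its norm in the corresponding domain $B_{1/r}$. We define
\[
\norm{\D}_\sigma = \sup_{0<r<1}\norm{\D_{1,r}}, \qquad \norm{\D}^*_\sigma = \sup_{0<r<1,\ \mu>0}\norm{\D_{\mu,r}} .
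\]
\end{defn}

The first of these is the norm of \cite[Definition 5.1]{CS2}. If $\D$ is positively homogeneous, then $\D_{\mu,r}$ does not depend on $\mu$ and the two norms are equal. One may also center the weight $\omega$ at $x$ in Definition \ref{d:norm}; our proofs apply to both conventions.

From now on we fix $0<\alpha<\min(\bar\alpha,\sigma_0-1)$ and two exponents
\[ 1+\alpha<\beta<\gamma<\min(1+\bar\alpha,\sigma_0), \]
say equally spaced. A constant is \emph{universal} if it depends only on $n$, $\lambda$, $\Lambda$, $\sigma_0$, $\alpha$, $\bar\alpha$ and $\bar C$. The letters $c$ and $C$ denote positive universal constants. We measure second differences against the function
\[ \theta(y)=\min(|y|^2,|y|^\gamma). \]
The uniformity in $\sigma$ comes from the two integrals
\begin{equation} \label{e:integrals}
\int_{B_s}|y|^2\dd\nu = |\partial B_1|\, s^{2-\sigma}, \qquad \int_{\R^n}\theta\dd\nu = |\partial B_1|\Big(1+\frac{2-\sigma}{\sigma-\gamma}\Big)\le C .
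\end{equation}
For $0<p\le\gamma$ and every $x$, the concavity of $t^{p/2}$ gives
\begin{equation} \label{e:bracket}
\delta_x\br{\cdot}^p(y) \le 2\big(\br{x}^2+|y|^2\big)^{p/2}-2\br{x}^p \le 2\br{y}^p-2 \le 2\theta(y).
\end{equation}

Let $X$ be the space of even functions in $L^1(\nu)$. We call $F:X\to\R$ an \emph{elliptic functional} if, for all $P,Q\in X$,
\begin{equation} \label{e:F}
\int(\lambda Q^+-\Lambda Q^-)\dd\nu \le F(P+Q)-F(P) \le \int(\Lambda Q^+-\lambda Q^-)\dd\nu .
\end{equation}
Such an $F$ is monotone and Lipschitz. If $\D$ is elliptic with respect to $\LI_0$, then by \eqref{e:ell} the value $\D(\varphi,x)$ is a Lipschitz function of $\delta_x\varphi\in X$. These second differences are dense in $X$, since every bounded $P\in X$ vanishing near the origin arises from $\varphi=\frac12P(\cdot-x)$. So for each $x$ there is a unique elliptic functional $F(\cdot,x)$ such that
\[ \D(\varphi,x)=F(\delta_x\varphi,x). \]
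It is independent of $x$ when $\D$ is translation invariant. The next two lemmas express the equation and the norm in terms of $F$.

\begin{lemma} \label{l:visc}
Let $\D(u,x)\ge f(x)$ in $B_1$. If $u$ is touched from above at $x\in B_1$ and $\delta_xu\le P\in X$, then $F(P,x)\ge f(x)$. The symmetric statement holds for supersolutions.
\end{lemma}

\begin{proof}
Adding $|\cdot-x|^2$ to the touching function $\varphi$, we make the contact strict. For small $s$, let $v_s$ equal $\varphi$ in $B_s(x)$ and $u$ elsewhere. Then
\[ f(x)\le F(\delta_xv_s,x)\le F(P,x)+\Lambda\int_{B_s}|\delta_x\varphi-P|\dd\nu , \]
and the integral tends to zero with $s$.
\end{proof}

\begin{lemma} \label{l:close}
Let $\D$, $\D'$ be elliptic with respect to $\LI_0$, with functionals $F$, $F'$, and let $\norm{\D_{\mu,r}-\D'_{\mu,r}}\le\eta$. If $x\in B_1$, $m\ge1/\mu$ and $P\in X$ satisfies $|P|\le m\,\theta(\cdot/r)$, then
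\[ |F(P,x)-F'(P,x)|\le C\eta\, m r^{-\sigma}. \]
\end{lemma}

\begin{proof}
By continuity we may assume that $P$ vanishes near the origin. Write $z=x/r=|z|e$ with $|e|=1$. Set $\varphi(z+y)=\mu P(ry)$ if $y\cdot e>0$, and $\varphi(z+y)=0$ otherwise. Then $\delta_z\varphi=\mu P(r\,\cdot)$ almost everywhere. We have $|\varphi(z+y)|\le\mu m\,\theta(y)$, and $|y|\le|z+y|$ when $y\cdot e>0$. Since $\gamma<\sigma_0$, the function $\varphi$ is admissible in Definition \ref{d:norm} with $M=C\mu m$. Hence
\[ \mu r^\sigma|F(P,x)-F'(P,x)| = |(\D_{\mu,r}-\D'_{\mu,r})(\varphi,z)| \le \eta(1+C\mu m)\le C\eta\,\mu m . \qedhere \]
\end{proof}

Together, these lemmas suggest a notion in which only the translation invariant equation appears.

\begin{defn} \label{d:approx}
Let $F$ be an elliptic functional and $\tau>0$. A function $w:\R^n\to\R$, continuous in an open set $\Omega$, is a $\tau$-solution for $F$ in $\Omega$ if the following holds whenever $x\in\Omega$, $P\in X$ and
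\[ 0<r<1, \qquad m\ge r^{1+\alpha}, \qquad |P|\le m\,\theta(\cdot/r). \]
\begin{itemize}
\item If $w$ is touched from above at $x$ and $\delta_xw\le P$, then $F(P)\ge-\tau mr^{-\sigma}$.
\item If $w$ is touched from below at $x$ and $\delta_xw\ge P$, then $F(P)\le\tau mr^{-\sigma}$.
\end{itemize}
\end{defn}

This notion is invariant under the $C^{1,\alpha}$ scaling. The rescaled functional $F_{\mu,r}(P)=\mu r^\sigma F(\mu^{-1}P(\cdot/r))$ is again elliptic, because
\begin{equation} \label{e:change}
r^\sigma\int Q(y/r)\,a(y)\dd\nu=\int Q(y)\,a(ry)\dd\nu .
\end{equation}

\begin{lemma} \label{l:scale}
Let $w$ be a $\tau$-solution for $F$ in $\Omega$, let $\ell$ be affine, $x_0\in\R^n$ and $0<\rho<1$. Then $\rho^{-1-\alpha}(w-\ell)(x_0+\rho x)$ is a $\tau$-solution for $F_{\rho^{-1-\alpha},\rho}$ in $(\Omega-x_0)/\rho$.
\end{lemma}

\begin{proof}
Given $P$, $r$ and $m$, apply the definition for $w$ to $\rho^{1+\alpha}P(\cdot/\rho)$, $\rho r$ and $\rho^{1+\alpha}m$, and multiply the resulting inequality by $\rho^{\sigma-1-\alpha}$.
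\end{proof}

\section{H\"older regularity} \label{s:holder}

In this section we show that approximate solutions are H\"older continuous up to a small error. We consider functions with $|w|\le\br{x}^\beta$ in $\R^n$. Given $0<\eps<1$, we set
\[ w_-=w-\eps\br{x}^\gamma, \qquad w_+=w+\eps\br{x}^\gamma . \]
With $T=\eps^{-1/(\gamma-\beta)}$ and $t=\br{x}/T$ we have $\br{x}^\beta-\eps\br{x}^\gamma=T^\beta(t^\beta-t^\gamma)$. So, if $H=10\,T^\beta$ and $R=C_0T$ for a large universal $C_0 \geq 2$, then
\begin{equation} \label{e:HR}
\max(w_-,-w_+)\le H/2 \ \text{ in }\R^n, \qquad \max(w_-,-w_+)\le -H/2 \ \text{ in }\R^n\setminus B_{R/2}.
\end{equation}
The numbers $H\ge10$ and $R$ keep this meaning in the rest of the paper.

\begin{lemma} \label{l:holder}
There is a universal $\eps_0\in(0,1)$ with the following property. If $\eps,\tau\le\eps_0$ and $w$ is a $\tau$-solution for $F$ in $B_R$ with $|w|\le\br{x}^\beta$ in $\R^n$, then
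\[ w_-(x)-w_+(z)\le H|x-z|^{1/2} \qquad\text{for all } x,z\in\R^n . \]
\end{lemma}

\begin{proof}
Let $\phi(x)=|x|^{1/2}$, and suppose that $w_-(x)-w_+(z)-H\phi(x-z)$ is positive somewhere. It is negative for $x=z$. By \eqref{e:HR}, it is nonpositive if $|x-z|\ge1$ or if one of the points is outside $B_{R/2}$. It therefore has a global maximum at a pair $x,z\in B_{R/2}$ with $0<r:=|x-z|<1$. In particular $w$ is touched from above at $x$ and from below at $z$.

Let $\Phi=H\delta_{x-z}\phi$. We compare $(x,z)$ with the pairs $(x\pm y,z\pm y)$, then with $(x\pm y,z)$, and then with $(x,z\pm y)$. Adding the two inequalities in each case gives
\[ \delta_xw_-\le\delta_zw_+, \qquad \delta_xw_-\le\Phi, \qquad -\Phi\le\delta_zw_+ . \]
It follows that the truncation $P=\max(\delta_xw_-,-\Phi^+)$ satisfies
\[ |P|\le\Phi^+, \qquad \delta_xw_-\le P-\Phi^-, \qquad P\le\delta_zw_+ . \]
For the middle inequality, note that $P=0$ and $\delta_xw_-\le-\Phi^-$ wherever $\Phi<0$. By \eqref{e:bracket},
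\begin{equation} \label{e:P12}
\delta_xw\le P_1:=P-\Phi^-+2\eps\theta, \qquad \delta_zw\ge P_2:=P-2\eps\theta .
\end{equation}

Now we estimate $\Phi(y)=Hr^{1/2}\delta_e\phi(y/r)$, where $e=(x-z)/r$. We have
\[ \delta_e\phi(y)=\tfrac12|y|^2-\tfrac34(y\cdot e)^2+O(|y|^3) \qquad\text{for } |y|\le\tfrac12 , \]
and $|\delta_e\phi(y)|\le C|y|^{1/2}$ for $|y|\ge\frac12$. Thus $|\delta_e\phi|\le C\theta$. Moreover $\delta_e\phi(y)\le-|y|^2/16$ on the part of the cone $\{(y\cdot e)^2\ge\frac56|y|^2\}$ that lies in a ball $B_c$. By \eqref{e:integrals} and \eqref{e:change},
\[ |\Phi|\le CHr^{1/2}\,\theta(\cdot/r), \qquad \int\Phi^-\dd\nu\ge cHr^{1/2-\sigma}. \]

Since $\theta\le r^\gamma\theta(\cdot/r)$, Definition \ref{d:approx} applies to both inequalities in \eqref{e:P12} with $m=CHr^{1/2}\ge r^{1+\alpha}$. Combining it with \eqref{e:F}, we obtain
\[
C\tau Hr^{1/2-\sigma}\ge F(P_2)-F(P_1)\ge\lambda\int\Phi^-\dd\nu-4\eps\Lambda\int\theta\dd\nu\ge cHr^{1/2-\sigma}-C\eps .
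\]
As $Hr^{1/2-\sigma}\ge1$, this is impossible when $\eps_0$ is small.
\end{proof}

\section{Approximation by exact solutions} \label{s:approx}

In this section we construct an exact solution near a given approximate one. Let $F$ be an elliptic functional. If $\varphi\in L^1(\R^n,\omega)$ is $C^2$ near $x$, then $z\mapsto\delta_z\varphi\in X$ is continuous near $x$. This follows from dominated convergence for small $|y|$, and from the continuity of translations in $L^1(\R^n,\omega)$ for the remaining $y$. Hence $\mathrm{J}(\varphi,x)=F(\delta_x\varphi)$ is a translation invariant nonlocal operator.

We call $v\in C(\R^n)$ a \emph{subsolution at} $x$ if $F(\delta_x\varphi)\ge0$ for every such $\varphi$ for which $v-\varphi$ has a global maximum at $x$. Supersolutions are defined symmetrically. A \emph{solution in} $B_1$ is a function that is both at every point of $B_1$. A Lipschitz solution belongs to $L^1(\R^n,\omega)$ and satisfies $\mathrm{J}v=0$ in the viscosity sense of section \ref{s:prelim}.

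\begin{lemma} \label{l:perron}
Let $\underline h\le\overline h$ be Lipschitz functions in $\R^n$. Assume that $\underline h$ is a subsolution and $\overline h$ is a supersolution at every point of $B_1$. Then there is a Lipschitz function $h$, with $\underline h\le h\le\overline h$ in $\R^n$, which is a solution in $B_1$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the set of continuous functions $v\le\overline h$ that are subsolutions at every point of $\{x\in\R^n: v(x)>\underline h(x)\}$. Let $h$ be their pointwise supremum. Since $\underline h\in\mathcal S$, we have $\underline h\le h\le\overline h$. If $N$ is a Lipschitz constant for both $\underline h$ and $\overline h$, then $v\in\mathcal S$ implies $v(\cdot+\xi)-N|\xi|\in\mathcal S$ for every $\xi$. Hence $h(\cdot+\xi)-N|\xi|\le h$, and $h$ is Lipschitz.

We show that $h\in\mathcal S$. Suppose that $\varphi\ge h$ and $\varphi(x)=h(x)>\underline h(x)$. Put $q=\min(|\cdot-x|^2,1)$, fix $t>0$, and choose $v_k\in\mathcal S$ with $v_k(x)\to h(x)$. The function $v_k-\varphi-tq$ is at most $-tq$, and its value at $x$ tends to zero. So for large $k$ it has a global maximum at a point $x_k$, where $x_k\to x$ and $v_k(x_k)\to h(x)$. Eventually $v_k(x_k)>\underline h(x_k)$, and then $F(\delta_{x_k}(\varphi+tq))\ge0$. Letting $k\to\infty$ and then $t\to0$ gives $F(\delta_x\varphi)\ge0$.

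Next, $h$ is a supersolution wherever $h<\overline h$. Otherwise there is a $\varphi\le h$ with $\varphi(x)=h(x)<\overline h(x)$ and $F(\delta_x\varphi)>0$. Take $q$ as above and choose $t$, $s$ and $d<ts^2$ positive and small, in this order. Then $\psi=\varphi-tq+d$ is $C^2$ in $B_{2s}(x)$, it satisfies $\psi(z)<\overline h(z)$ and $F(\delta_z\psi)>0$ for $z\in B_s(x)$, and $\psi<h$ outside $B_s(x)$. A function touching $\max(h,\psi)$ from above touches either $h$, or $\psi$ at a point of $B_s(x)$. Since $h\in\mathcal S$ and $F$ is monotone, $\max(h,\psi)\in\mathcal S$. This contradicts $\psi(x)>h(x)$.

Finally, at a point of $B_1$ where $h=\underline h$, a function touching $h$ from above also touches $\underline h$. So $h$ is a subsolution there too. The points of $B_1$ where $h=\overline h$ are treated in the same way.
\end{proof}

\begin{lemma} \label{l:approx}
For every $0<\eps\le\eps_0$ there is a $\tau>0$, depending only on $\eps$ and universal constants, with the following property. If $w$ is a $\tau$-solution for $F$ in $B_R$ with $|w|\le\br{x}^\beta$ in $\R^n$, then there is a Lipschitz function $h$ which is a solution in $B_1$ and satisfies
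\[ |w-h|\le C\eps\br{x}^\gamma \qquad\text{in }\R^n . \]
\end{lemma}

\begin{proof}
Let $\zeta(x)=N(\br{x}-1)$, with $N\ge1$ so large that $H|x|^{1/2}\le\eps+\zeta(x)$ in $\R^n$. We take $\tau=\eps/N$ and define
\[
g_-(x)=\sup_{z\in\R^n}\big(w_-(z)-\zeta(x-z)\big)-\eps, \qquad g_+(x)=\inf_{z\in\R^n}\big(w_+(z)+\zeta(x-z)\big)+\eps .
\]
Lemma \ref{l:holder} and the subadditivity of $|\cdot|^{1/2}$ give, for all $x$, $z$ and $z'$,
\[ w_-(z)-w_+(z')\le2\eps+\zeta(x-z)+\zeta(x-z'). \]
Therefore
\begin{equation} \label{e:order}
w_--\eps\le g_-\le g_+\le w_++\eps \qquad \text{in } \R^n,
\end{equation}
and $g_\pm$ are Lipschitz because $\zeta$ is.

Fix $x\in B_1$. The function $w_-(z)-\zeta(x-z)$ is at least $-4$ at $z=x$, and by \eqref{e:HR} it is at most $-5$ outside $B_{R/2}$. So its supremum is attained at some $z\in B_{R/2}$. At this point $w$ is touched from above, and $\delta_zw_-\le\delta_{x-z}\zeta\le2N\theta$ by \eqref{e:bracket}. Using first $z\pm y$ and then $z$ as competitors in the definition of $g_-(x\pm y)$, we get
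\[ \delta_xg_-\ge\delta_zw_-, \qquad \delta_xg_-\ge-\delta_{x-z}\zeta\ge-2N\theta . \]
Thus the truncation $P=\max(\delta_zw_-,-2N\theta)$ satisfies
\[ |P|\le2N\theta, \qquad \delta_zw\le P+2\eps\theta, \qquad P\le\delta_xg_- . \]
Definition \ref{d:approx} with $r=1/2$ and $m=4N$ gives $F(P+2\eps\theta)\ge-16N\tau=-16\eps$. Hence $F(P)\ge-C\eps$.

We correct this error with the Lipschitz function $b(x)=(4-|x|^2)^+$. For $x\in B_1$ we have $\delta_xb(y)=-2|y|^2$ if both points $x\pm y$ are in $B_2$, and $\delta_xb(y)\le4-6=-2$ if not. Let $\underline h=g_--C_1\eps b$. If $\underline h-\varphi$ has a global maximum at $x\in B_1$, then
\[ \delta_x\varphi\ge\delta_x\underline h\ge P+2C_1\eps\min(|y|^2,1). \]
By \eqref{e:integrals} and \eqref{e:F}, $F(\delta_x\varphi)\ge-C\eps+2C_1\eps\lambda|\partial B_1|\ge0$ for a universal $C_1$. So $\underline h$ is a subsolution in $B_1$. The same argument for $-w$ and the functional $-F(-P)$ shows that $\overline h=g_++C_1\eps b$ is a supersolution in $B_1$. Lemma \ref{l:perron} provides a solution $h$ between them, and \eqref{e:order} gives $|w-h|\le\eps\br{x}^\gamma+\eps+4C_1\eps$.
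\end{proof}

\begin{remark}
Since $\br{x}-1\ge\frac13\min(|x|^2,|x|)$, we can take $N=3H^4\eps^{-3}$. So Lemma \ref{l:approx} holds with the algebraic rate $\tau=c\,\eps^{4\gamma/(\gamma-\beta)}$.
\end{remark}

\section{$C^{1,\alpha}$ regularity for the perturbed equation} \label{s:main}

We can now state and prove the theorem of Caffarelli and Silvestre. As in their proof, $\eta$ is chosen after $\alpha$. Recall that universal constants do not depend on $\sigma$, and that $\norm{\cdot}_\sigma^*=\norm{\cdot}_\sigma$ for positively homogeneous operators.

\begin{thm} \label{t:main}
Let $\LI\subset\LI_0$ have scale $\sigma$ and interior $C^{1,\bar\alpha}$ estimates, and let $0<\alpha<\min(\bar\alpha,\sigma_0-1)$. There are universal constants $\eta>0$ and $C$ such that the following holds.

Suppose that $\D^{(0)}$ is translation invariant and elliptic with respect to $\LI$, that $\D^{(1)}$ and $\D^{(2)}$ are elliptic with respect to $\LI_0$, and that
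\begin{equation} \label{e:close}
\norm{\D^{(j)}-\D^{(0)}}^*_\sigma\le\eta \qquad\text{for } j=1,2 .
\end{equation}
If $u$, $f_1$ and $f_2$ are bounded and
\[ \D^{(1)}(u,x)\ge f_1(x), \qquad \D^{(2)}(u,x)\le f_2(x) \qquad\text{in } B_1, \]
then $u\in C^{1,\alpha}(B_{1/2})$ and
\[ \norm{u}_{C^{1,\alpha}(B_{1/2})}\le C\big(\norm{u}_{L^\infty(\R^n)}+\norm{f_1}_{L^\infty(B_1)}+\norm{f_2}_{L^\infty(B_1)}\big). \]
The same conclusion holds, with $C\kappa$ added to the right hand side, if instead of \eqref{e:close} we only assume that for some $\kappa>0$
\begin{equation} \label{e:closek}
\norm{\D^{(j)}_{\mu,r}-\D^{(0)}_{\mu,r}}\le\eta \qquad\text{for } j=1,2,\quad 0<r<1,\quad \mu=\kappa^{-1}r^{-1-\alpha}.
\end{equation}
\end{thm}

The rescalings in \eqref{e:closek} are the ones to which the proof in \cite{CS2} applies its closeness assumption. Before proving the theorem, we isolate one step of the iteration. We call an elliptic functional $F$ \emph{regular} if $F(0)=0$ and the operator $F(\delta_x\varphi)$ is elliptic with respect to $\LI$. If $F$ is regular and $r\le1$, then so is $F_{\mu,r}$, by \eqref{e:change} and because $\LI$ has scale $\sigma$.

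\begin{lemma} \label{l:step}
There are universal $\rho\in(0,1)$, $\tau>0$ and $R\ge2$ with the following property. If $F$ is regular and $w$ is a $\tau$-solution for $F$ in $B_R$ with $|w|\le\br{x}^\beta$ in $\R^n$, then there is an affine function $\ell$ such that $|\ell(0)|+|\nabla\ell|\le C$ and
\[ |(w-\ell)(\rho x)|\le\rho^{1+\alpha}\br{x}^\beta \qquad\text{in }\R^n . \]
\end{lemma}

\begin{proof}
For an $\eps\le\eps_0$ to be chosen, take $\tau$, $R$ and $h$ from Lemma \ref{l:approx}. Since $|h|\le C\br{x}^\gamma$ and $\gamma<\sigma_0$, the hypothesis \eqref{e:hyp} gives $\norm{h}_{C^{1,\bar\alpha}(B_{1/2})}\le C$. Let $\ell(x)=h(0)+\nabla h(0)\cdot x$. In $B_{1/2}$ we have $|w-\ell|\le C\eps+C|x|^{1+\bar\alpha}$. Outside $B_{1/2}$ we have $|w-\ell|\le|w|+|\ell|\le C|x|^\beta$. Hence
\[ |w-\ell|\le C_2(\eps+|x|^\beta) \qquad\text{in }\R^n, \]
with $C_2$ independent of $\eps$. We choose $\rho$ so small that $2C_2\rho^\beta\le\rho^{1+\alpha}$ and $\rho^\beta\le\eps_0$, and we take $\eps=\rho^\beta$.
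\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Condition \eqref{e:close} implies \eqref{e:closek} for every $\kappa>0$. So it is enough to prove the last assertion, and the first follows by letting $\kappa\to0$. Let $\eta\le1$ and
\[ K=\norm{u}_{L^\infty(\R^n)}+\norm{f_1}_{L^\infty(B_1)}+\norm{f_2}_{L^\infty(B_1)}+\kappa . \]
Let $F_j$ be the functional of $\D^{(j)}$. By Lemma \ref{l:close}, for $x\in B_1$, $0<r<1$ and $j=1,2$,
\begin{equation} \label{e:used}
|F_j(P,x)-F_0(P)|\le C\eta\,mr^{-\sigma} \qquad\text{if } |P|\le m\,\theta(\cdot/r) \text{ and } m\ge\kappa r^{1+\alpha}.
\end{equation}
For such $P$, if $u$ is touched from above at $x$ and $\delta_xu\le P$, Lemma \ref{l:visc} yields
\begin{equation} \label{e:sub}
F_0(P)\ge-K-C\eta\,mr^{-\sigma}.
\end{equation}
The symmetric inequality holds when $u$ is touched from below.

We first normalize. The function $u$ is continuous in $B_1$, and $u-20K\br{x}$ has its global maximum at a point $x\in B_{1/2}$, where $\delta_xu\le40K\theta$ by \eqref{e:bracket}. Taking $r=1/2$ in \eqref{e:sub} gives $F_0(40K\theta)\ge-CK$, and so $F_0(0)\ge-CK$. By symmetry, $|F_0(0)|\le CK$. Let $E=K/\eta$ and consider the regular functional
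\[ F(P)=E^{-1}\big(F_0(EP)-F_0(0)\big). \]
Let $P$, $r$ and $m$ be as in Definition \ref{d:approx}. Then $Em\ge\kappa r^{1+\alpha}$ and $mr^{-\sigma}\ge1$. If $u/E$ is touched from above at $x \in B_1$ and $\delta_x(u/E)\le P$, then \eqref{e:sub} applied to $EP$ gives
\[ F(P)\ge-C\eta-C\eta\,mr^{-\sigma}\ge-C_3\eta\,mr^{-\sigma}. \]
The other inequality is symmetric, so $u/E$ is a $C_3\eta$-solution for $F$ in $B_1$.

Take $\rho$, $\tau$ and $R$ from Lemma \ref{l:step}, put $s=1/(2R)$, and fix $\eta=\min(\tau/C_3,s^2)$. Given $x_0\in B_{1/2}$, let
\[ w_0(x)=s^{-1-\alpha}E^{-1}u(x_0+sx). \]
Then $|w_0|\le1$, and by Lemma \ref{l:scale} the function $w_0$ satisfies the assumptions of Lemma \ref{l:step}. Whenever $w_k$ satisfies them, we obtain an affine function $\ell_k$, and by the same two lemmas
\[ w_{k+1}(x)=\rho^{-1-\alpha}(w_k-\ell_k)(\rho x) \]
satisfies them again, for a rescaled functional. Thus, for every $k$,
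\[ w_0(x)=\sum_{i<k}\rho^{i(1+\alpha)}\ell_i(\rho^{-i}x)+\rho^{k(1+\alpha)}w_k(\rho^{-k}x). \]
As $k\to\infty$, the sum converges to an affine function $\ell$ with $|\ell(0)|+|\nabla\ell|\le C$. For $\rho^{k+1}<|x|\le\rho^k$ we get
\[ |w_0(x)-\ell(x)|\le2\rho^{k(1+\alpha)}+C\sum_{i\ge k}\big(\rho^{i(1+\alpha)}+\rho^{i\alpha}|x|\big)\le C|x|^{1+\alpha}. \]
The last bound also holds for $|x|>1$, since $|w_0|\le1$.

Going back to $u$, we have shown that it is differentiable at each $x_0\in B_{1/2}$, with $|\nabla u(x_0)|\le CK$ and
\[ |u(x_0+y)-u(x_0)-\nabla u(x_0)\cdot y|\le CK|y|^{1+\alpha} \qquad\text{for all } y\in\R^n. \]
The tangent planes at two points of $B_{1/2}$ at distance $d$ therefore differ by at most $CKd^{1+\alpha}$ on a ball of radius $d$. So their slopes differ by at most $CKd^\alpha$, which proves the theorem.
\end{proof}

\section{Application to Isaacs equations} \label{s:appl}

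The proof uses the closeness of the operators only through \eqref{e:used}, and it never uses the continuity of $\D^{(1)}$ and $\D^{(2)}$ in $x$. In concrete cases \eqref{e:used} is easy to check directly.

Let $\D$ be the operator \eqref{e:isaacs} with $\lambda\le a_{ij}(x,y)\le\Lambda$. Suppose that $|a_{ij}(x,y)-a^0_{ij}(y)|\le\eta$, where the coefficients $a^0_{ij}$ belong to a class $\LI$ as in Theorem \ref{t:main}, and let $\D^{(0)}$ be the Isaacs operator with these coefficients. The functionals $F_1$ of $\D$ and $F_0$ of $\D^{(0)}$ are given on all of $X$ by the $\inf\sup$ formulas. For $|P|\le m\,\theta(\cdot/r)$ we get
\[ |F_1(P,x)-F_0(P)|\le\eta\int|P|\dd\nu\le C\eta\,mr^{-\sigma}. \]
So, for a universal $\eta$, every bounded solution of $\D(u,x)=f(x)$ in $B_1$ satisfies
\[ \norm{u}_{C^{1,\alpha}(B_{1/2})}\le C\big(\norm{u}_{L^\infty(\R^n)}+\norm{f}_{L^\infty(B_1)}\big). \]

Checking the hypothesis \eqref{e:hyp} for a given class is a separate question, and that is where the Krylov--Safonov theory has its place. It holds, for some $\bar\alpha>0$, for the coefficients with $|\nabla a(y)|\le C/|y|$ by \cite[Theorem 2.7]{CS2}. For the whole class $\LI_0$, see \cite{K,Se}.

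\section*{Appendix}

We show here that Theorem \ref{t:main} is false for non-homogeneous operators if $\norm{\cdot}^*_\sigma$ is replaced by $\norm{\cdot}_\sigma$ in \eqref{e:close}. This is not used in the rest of the paper.

Fix $\sigma$, let $n=2$, and let $U(x)=x_1x_2/|x|$ with $U(0)=0$. Since $U$ is even and Lipschitz, $|\delta_xU(y)-2U(y)|\le C|x|$. So for $x\ne0$ the continuous function $\delta_xU\in X$ takes both signs. By continuity on the unit circle and homogeneity, there is a $t\in(0,1)$ such that
\begin{equation} \tag{A.1} \label{e:U}
\Big|\int\delta_xU\dd\nu\Big|\le t\int|\delta_xU|\dd\nu \qquad\text{for all } x\ne0 .
\end{equation}

Let $\D^{(0)}(\varphi,x)=\int\delta_x\varphi\dd\nu$. This is a multiple of the fractional Laplacian, so the class consisting of this operator alone has scale $\sigma$ and interior $C^{1,1}$ estimates. For $0<\eps<1$ and $j=1,2$, define
\[ \D^{(j)}(\varphi,x)=\int\Big(\delta_x\varphi-(-1)^j\,t\min(|\delta_x\varphi|,\eps)\Big)\dd\nu . \]
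These operators vanish on the zero function and are elliptic with respect to $\LI_0$, with $\lambda=1-t$ and $\Lambda=1+t$ independent of $\eps$. They satisfy $\D^{(j)}_{1,r}=\D^{(j)}$. For $\varphi$ as in Definition \ref{d:norm} we have $\min(|\delta_x\varphi|,\eps)\le2(1+M)\min(|y|^2,\eps)$. Hence
\[ \norm{\D^{(j)}-\D^{(0)}}_\sigma\le2\int\min(|y|^2,\eps)\dd\nu\to0 \qquad\text{as }\eps\to0 . \]

Now let $u=\frac\eps4U\chi_{B_2}$. Then $|\delta_xu|\le\eps$, so the truncation has no effect on $u$. For $x\in B_1\setminus\{0\}$, the functions $\delta_xu$ and $\frac\eps4\delta_xU$ differ by at most $C\eps$ in $L^1(\nu)$. By \eqref{e:U}, $\D^{(1)}(u,x)\ge-C\eps$ and $\D^{(2)}(u,x)\le C\eps$ at these points. On the two diagonals $U$ equals $|x|/2$ and $-|x|/2$, so no $C^2$ function touches $u$ at the origin from either side. Both inequalities therefore hold in $B_1$ in the viscosity sense, but $u$ is not differentiable at the origin.

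\end{document}
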